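\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ha}{H^\alpha(\RN)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scalar field equations with fractional operator]
{A short proof of Ikoma's theorem on scalar field equations with fractional operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35R11, 35A15}
\keywords{Berestycki--Lions conditions, symmetric mountain pass, least energy solution, Pohozaev identity}

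\begin{document}

\begin{abstract}
Ikoma proved that $(1-\Delta)^\alpha u=f(u)$ in $\RN$, with $0<\alpha<1$, $N\ge2$ and $f$ of Berestycki--Lions type, has infinitely many solutions and a positive least energy solution at the mountain pass level. We give a short proof of the whole theorem. One rescaling argument yields compactness in all dimensions. The Pohozaev identity comes from the Fourier transform of the chain rule, without H\"older or decay estimates, and now also covers $\alpha=1/2$ with $f$ merely continuous. Ikoma's existence theorem for $(1-\Delta)^\alpha u=f(x,u)$ then follows without decomposing Palais--Smale sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $N\ge2$ and $0<\alpha<1$. The subject of this paper is the problem
\begin{equation}\label{eq:x}
(1-\Delta)^\alpha u=f(x,u)\quad\text{in }\RN,\qquad u\in\Ha .
\end{equation}
With $\wh u(\xi):=(2\pi)^{-N/2}\int e^{-ix\cdot\xi}u(x)\rd x$, the operator $(1-\Delta)^\alpha$ has the symbol $m(\xi):=(1+|\xi|^2)^\alpha$, and $\Ha$ is the Hilbert space of real functions $u\in L^2(\RN)$ with
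\[
\|u\|_\alpha^2=\la u,u\ra_\alpha:=\int m(\xi)|\wh u|^2\rd\xi<\infty .
\]
Integrals are over $\RN$ unless indicated otherwise. By a solution we mean a weak one: $\la u,\varphi\ra_\alpha=\int f(x,u)\varphi\rd x$ for every $\varphi\in\Ha$.

Such equations arise from the pseudo-relativistic Schr\"odinger operator. Felmer and Vergara \cite{FV} and Secchi \cite{Se} studied them for power-like nonlinearities, and \cite{Se} asked whether the autonomous problem
\begin{equation}\label{eq:aut}
(1-\Delta)^\alpha u=f(u)\quad\text{in }\RN,\qquad u\in\Ha
\end{equation}
can be solved under the conditions of Berestycki and Lions \cite{BL1,BL2}. With $F(s):=\int_0^sf(t)\rd t$ and $p:=2N/(N-2\alpha)$, these read as follows.
\begin{enumerate}
\item[(f1)] $f:\R\to\R$ is continuous and odd.
\item[(f2)] $-\infty<\liminf_{s\to0}f(s)/s\le\limsup_{s\to0}f(s)/s<1$.
\item[(f3)] $f(s)=o(|s|^{p-1})$ as $|s|\to\infty$.
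\item[(f4)] $F(s_0)>s_0^2/2$ for some $s_0>0$.
\end{enumerate}
Ikoma \cite{I17} answered the question. To state his result, we introduce the functionals
\begin{align*}
I(u)&:=\frac12\|u\|_\alpha^2-\int F(u)\rd x,\\
P(u)&:=\frac{N-2\alpha}{2}\|u\|_\alpha^2+\alpha\int(1+|\xi|^2)^{\alpha-1}|\wh u|^2\rd\xi-N\int F(u)\rd x ,
\end{align*}
which are those of \cite{I17} written with our normalization of $\wh u$. Put $\cP:=\{u\in\Ha\setminus\{0\}\mid P(u)=0\}$ and
\begin{gather*}
c_{\rm MP}:=\inf_{\gamma\in\Gamma}\max_{0\le t\le1}I(\gamma(t)),\qquad
\Gamma:=\{\gamma\in C([0,1],\Ha)\mid\gamma(0)=0,\ I(\gamma(1))<0\},\\
c_{\rm LES}:=\inf\{I(u)\mid u\in\cP,\ I'(u)=0\},\qquad
S_{\rm LES}:=\{u\in\cP\mid I'(u)=0,\ I(u)=c_{\rm LES}\}.
\end{gather*}

\begin{theorem}\label{thm:1}
Let $N\ge2$, $0<\alpha<1$, and let $f$ satisfy \emph{(f1)--(f4)}.

\emph{(i)} Problem \eqref{eq:aut} has radial solutions $u_n$, $n\ge1$, with $P(u_n)=0$ and $I(u_n)\to\infty$. The solution $u_1$ is positive at every point and belongs to $S_{\rm LES}$.

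\emph{(ii)} If $\alpha\ge1/2$ or $f$ is locally Lipschitz, then $P(u)=0$ for each solution $u$ of \eqref{eq:aut}.

\emph{(iii)} $c_{\rm MP}=c_{\rm LES}=\inf_{\cP}I>0$. For each $v\in S_{\rm LES}$ there is a path $\gamma_v\in\Gamma$ through $v$ such that $\max_{0\le t\le1}I(\gamma_v(t))=I(v)$ and $\|\gamma_v(t)\|_{L^\infty}=\|v\|_{L^\infty}$ for $0<t\le1$. Moreover, either $v>0$ or $v<0$ on all of $\RN$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{I17}. The additions are the endpoint $\alpha=1/2$ in (ii), the formula $c_{\rm LES}=\inf_\cP I$, and the sign of every $v\in S_{\rm LES}$. Like \cite{I17}, we leave open whether all solutions satisfy $P(u)=0$ when $\alpha<1/2$ and $f$ is only continuous.
\end{remark}

The application to \eqref{eq:x} in \cite[Theorem 1.3]{I17} also has a short proof. Its hypotheses, with the same gain at $\alpha=1/2$, are the following. Capital letters $F,G$ denote primitives in $s$ that vanish at $s=0$.
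\begin{enumerate}
\item[(F1)] $f(x,s)=-V(x)s+g(x,s)$, where $V,g$ are continuous and $g$ is odd in $s$.
\item[(F2)] $\inf V>-1$, and $g(x,s)=o(s)$ as $s\to0$, uniformly in $x$.
\item[(F3)] $g(x,s)=o(|s|^{p-1})$ as $|s|\to\infty$, uniformly in $x$.
\item[(F4)] As $|x|\to\infty$, $V(x)\to V_\infty>-1$ and $g(x,\cdot)\to g_\infty$ locally uniformly. If $\alpha<1/2$, then $g_\infty$ is locally Lipschitz. With $f_\infty(s):=-V_\infty s+g_\infty(s)$, we have $F(x,s)\ge F_\infty(s)$ for all $x,s$.
\item[(F5)] For some $\mu>2$ and $s_1>0$, $0<\mu G(x,s)\le sg(x,s)$ whenever $s\ne0$, and $\inf_xG(x,s_1)>0$.
\end{enumerate}

\begin{theorem}\label{thm:2}
Under \emph{(F1)--(F5)}, problem \eqref{eq:x} has a positive solution.
\end{theorem}

Let us relate our proof to the earlier ones; we refer to \cite{I17} in its arXiv version. That paper follows Hirata, Ikoma and Tanaka \cite{HIT}, who treat $\alpha=1$ by means of Jeanjean's augmented functional \cite{J}. Later Ikoma \cite{I20}, building on \cite{HT}, gave an abstract multiplicity theorem that avoids the comparison functional of \cite{HIT,I17}. It rests instead on a deformation theory for a scale-invariant metric. For $\alpha=1$ one can also use the monotonicity trick \cite{JL}, but that route needs the Pohozaev identity for all solutions, which is not available here. From \cite{HIT,I17} we keep three ideas: the augmented functional, the rescaling by the $L^2$ norm with its limit equation $f(v)=v$, and the monotonicity in Lemma \ref{lem:P}\,(ii). We prove what we need of them and use no result of \cite{HIT,I17,I20}. The simplifications are these.

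\smallskip
(a) \emph{Compactness.} In \cite{I17}, boundedness of Palais--Smale sequences is proved separately for $N\ge3$ and, by a frequency decomposition, for $N=2$. Strong convergence is a further step. We rescale every sequence, bounded or not, and one application of Fatou's lemma gives both properties for all $N\ge2$.

(b) \emph{Minimax values.} Truncating a large multiple of a polynomial replaces the construction of odd maps in \cite[Theorem 10]{BL2}. The values diverge by the classical intersection argument of \cite{R86,Ba}. Thus we need no comparison functional, no genus and no new deformation lemma.

(c) \emph{Least energy.} The proof in \cite{I17} shows that $\{I<0\}$ is path-connected and symmetrizes whole paths, which requires the Almgren--Lieb continuity theorem \cite{AL}. We observe, as Jeanjean and Tanaka \cite{JT} did for $\alpha=1$, that every path meets $\cP$. We then symmetrize a single function. For minimization on Pohozaev sets, see also \cite{ADS}.

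(d) \emph{The Pohozaev identity.} In \cite{I17}, which follows \cite{FV} here, it rests on $C^1$ bounds, rapid decay and a commutator formula. Other proofs, for this or related operators, use an extension problem \cite{BPS} or $C^1$ regularity \cite{CGT}. We need only $u\in H^1(\RN)$, and we compute the Fourier transform of $\partial_jF(u)=f(u)\partial_ju$ near frequency zero. Related directional identities involving the derivative of a symbol appear in de Laire \cite{dL}.

(e) \emph{Regularity and positivity.} The extension problem, Moser iteration and Harnack inequality used in \cite{I17} are replaced by positivity of the heat kernel and the contraction argument known as regularity lifting \cite{CL}.

\smallskip
For Theorem \ref{thm:2} we compare levels as in \cite{I17}. A familiar use of (F5) and Fatou's lemma makes the decomposition of Palais--Smale sequences unnecessary.

Section \ref{sec:2} sets up the minimax values. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:3} and \ref{sec:4}. The Appendix, which is independent of the rest, contains two lemmas on $(1-\Delta)^\alpha$.

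\section{Variational setting}\label{sec:2}

In this section and the next, (f1)--(f4) are in force. Let $E$ be the subspace of radial functions in $\Ha$, and fix $q\in(2,p)$. Recall that $\Ha$ embeds continuously in $L^2\cap L^p$ and compactly in $L^r_{\rm loc}$ for $1\le r<p$, and that $E$ embeds compactly in $L^q$ \cite{L}. Since $|f(s)|\le C(|s|+|s|^{p-1})$, the functionals $I$ and $P$ are even, of class $C^1$, and bounded on bounded sets. For the same reason, $u_k\wto u$ in $\Ha$ implies $\int f(u_k)\varphi\rd x\to\int f(u)\varphi\rd x$ for all $\varphi\in\Ha$. Critical points of $I|_E$ solve \eqref{eq:aut}, because the gradient of $I$ at a radial function is radial.

By (f2) there are $\delta\in(0,1)$ and $s_*>0$ with
\begin{equation}\label{eq:delta}
sf(s)\le(1-\delta)s^2\qquad\text{for }|s|\le s_* .
\end{equation}
The functions
\[
h_0(s):=F(s)-\tfrac12(1-\delta)s^2,\qquad h_1(s):=sf(s)-(1-\delta)s^2
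\]
are therefore nonpositive near $0$. By (f3) they are $o(|s|^p)$ at infinity. The first lemma is a version of the compactness lemma of Strauss \cite{St,BL1}.

\begin{lemma}\label{lem:usc}
If $u_k\wto u$ in $E$, then $\limsup_k\int h_i(u_k)\rd x\le\int h_i(u)\rd x$ for $i=0,1$.
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the upper limit and converges a.e.\ and in $L^q$. Given $\e>0$, choose $C_\e$ with $\e|s|^p+C_\e|s|^q-h_i(s)\ge0$ on $\R$. Fatou's lemma for this function of $u_k$ gives $\limsup_k\int h_i(u_k)\rd x\le\int h_i(u)\rd x+\e\sup_k\|u_k\|_{L^p}^p$. Let $\e\to0$.
\end{proof}

We turn to dilations. Set $T_tu(x):=u(x/t)$ for $t>0$, and $T_0u:=0$. For $\tau\ge0$ set
\[
Q_\tau(u,v):=\int m(\tau\xi)\,\wh u\,\overline{\wh v}\rd\xi,\qquad Q_\tau(u):=Q_\tau(u,u).
\]
Then $\la T_tu,T_tv\ra_\alpha=t^NQ_{1/t}(u,v)$. In particular $\|T_tu\|_\alpha^2\le\max\{t^N,t^{N-2\alpha}\}\|u\|_\alpha^2$, so by density of $C_0^\infty$ the map $(t,u)\mapsto T_tu$ is continuous on $[0,\infty)\times\Ha$. Direct computation gives
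\begin{gather}
I(T_tu)=t^N\Big(\frac12Q_{1/t}(u)-\int F(u)\rd x\Big),\label{eq:It}\\
t\frac{\mathrm d}{\mathrm dt}I(T_tu)=P(T_tu)=t^N\Big(\int b\big(|\xi|^2/t^2\big)|\wh u|^2\rd\xi-N\int F(u)\rd x\Big),\label{eq:Pt}\\
NI(u)-P(u)=\alpha\int(1+|\xi|^2)^{\alpha-1}|\xi|^2|\wh u|^2\rd\xi,\label{eq:IP}
\end{gather}
where $b(r):=\frac{N-2\alpha}2(1+r)^\alpha+\alpha(1+r)^{\alpha-1}$. Note that
\begin{equation}\label{eq:b}
b(0)=\frac N2,\qquad b'(r)=\frac\alpha2(1+r)^{\alpha-2}\big(N-2+(N-2\alpha)r\big)>0\quad\text{for }r>0 .
\end{equation}

\begin{lemma}\label{lem:P}
\emph{(i)} With $\kappa:=\delta(N-2\alpha)/2$, every $u\in\Ha$ satisfies
\[
NI(u)\ge P(u)\ge\kappa\|u\|_\alpha^2-N\int h_0(u)\rd x\ge\kappa\|u\|_\alpha^2-C\|u\|_\alpha^p .
\]

\emph{(ii)} If $u\in\cP$, then $I(T_tu)<I(u)$ for $t\ne1$, and $I(T_tu)\to-\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
(i) The first inequality follows from \eqref{eq:IP}. Since $b(r)$ is at least $N/2$ and at least $\frac{N-2\alpha}2(1+r)^\alpha$, we have $b(|\xi|^2)\ge\kappa m(\xi)+(1-\delta)N/2$. This gives the second. The third follows from $h_0(s)\le C|s|^p$.

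(ii) By \eqref{eq:Pt} and \eqref{eq:b}, the function $t^{1-N}\frac{\mathrm d}{\mathrm dt}I(T_tu)$ is strictly decreasing and vanishes at $t=1$. Both claims follow by integration.
\end{proof}

Let $D_n$ be the closed unit ball of $\R^n$. Our minimax values are
\[
c_n:=\inf_{\gamma\in\Gamma_n}\max_{\sigma\in D_n}I(\gamma(\sigma)),\qquad
\Gamma_n:=\{\gamma\in C(D_n,E)\mid\gamma\text{ is odd and }I\circ\gamma\le-n\text{ on }\partial D_n\}.
\]
The boundary values of $\gamma$ are not prescribed. This is why we never need to know whether $\{I<0\}$ is connected.

\begin{lemma}\label{lem:cn}
For each $n$ we have $\Gamma_n\ne\emptyset$ and $c_n\ge c_{\rm MP}>0$. Moreover, $c_n\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi(s):=\max\{-s_0,\min\{s,s_0\}\}$. For $\lambda>0$ and $\sigma\in D_n$ put
\[
w_{\lambda,\sigma}(x):=\chi\Big(\lambda\sum_{j=1}^n\sigma_j(1-|x|^2)_+^{\,j}\Big).
\]
For $\sigma\ne0$ the sum is a nonzero polynomial on the unit ball $B\subset\RN$. Hence $|w_{\lambda_k,\sigma^k}|\to s_0$ a.e.\ in $B$ whenever $\lambda_k\to\infty$ and $\sigma^k\to\sigma\in\partial D_n$. By dominated convergence and compactness of $\partial D_n$, we can fix $\lambda$ so that $w_\sigma:=w_{\lambda,\sigma}$ satisfies
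\[
\int\Big(F(w_\sigma)-\frac12w_\sigma^2\Big)\rd x\ge\beta:=\frac{|B|}2\Big(F(s_0)-\frac12s_0^2\Big)>0\qquad\text{for all }\sigma\in\partial D_n .
\]
The odd map $\sigma\mapsto w_\sigma$ is continuous in $L^2$ and bounded in $H^1$, so it is continuous in $E$ by interpolation. From \eqref{eq:It} and $m(\xi)\le1+|\xi|^2$ we get $I(T_tw_\sigma)\le Ct^{N-2}-\beta t^N$ on $\partial D_n$. Thus $\sigma\mapsto T_tw_\sigma$ lies in $\Gamma_n$ for large $t$.

The restriction of any $\gamma\in\Gamma_n$ to a radius of $D_n$ lies in $\Gamma$, so $c_n\ge c_{\rm MP}$. Lemma \ref{lem:P}\,(i) gives $c_{\rm MP}>0$.

Finally, fix $R>0$ and an orthonormal basis $(\phi_j)$ of $E$. Choose $\gamma_n\in\Gamma_n$ with $\max I\circ\gamma_n\le c_n+1$. As $I$ is bounded on bounded sets, $\|\gamma_n\|_\alpha>R$ on $\partial D_n$ for large $n$. Then $U:=\{\sigma\in D_n\mid\|\gamma_n(\sigma)\|_\alpha<R\}$ is a bounded symmetric open neighborhood of $0$ in $\R^n$. By the Borsuk--Ulam theorem, every continuous odd map $\partial U\to\R^{n-1}$ has a zero. So some $z_n\in\gamma_n(\partial U)$ is orthogonal to $\phi_1,\dots,\phi_{n-1}$. Now $\|z_n\|_\alpha=R$ and $z_n\wto0$, and Lemmas \ref{lem:P}\,(i) and \ref{lem:usc} yield
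\[
\liminf_{n\to\infty}N(c_n+1)\ge\liminf_{n\to\infty}NI(z_n)\ge\kappa R^2 .
\]
Since $R$ is arbitrary, $c_n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

We start with compactness.

\begin{proposition}\label{prop:cpt}
Let $(u_k)\subset E$ be such that $I(u_k)$ and $P(u_k)$ are bounded and $I'(u_k)\to0$ in $E^*$. Then a subsequence of $(u_k)$ converges in $E$.
\end{proposition}

\begin{proof}
Put $\tau_k:=(1+\|u_k\|_{L^2}^2)^{-1/N}\in(0,1]$ and $v_k:=T_{\tau_k}u_k$. By \eqref{eq:IP} and $N\ge2$,
\begin{equation}\label{eq:vk}
\|v_k\|_{L^2}^2=1-\tau_k^N,\qquad
\int(1+\tau_k^2|\xi|^2)^{\alpha-1}|\xi|^2|\wh{v_k}|^2\rd\xi=\frac{\tau_k^{N-2}}{\alpha}\big(NI(u_k)-P(u_k)\big)\le C .
\end{equation}
Since $m(\xi)\le1+(1+\tau_k^2|\xi|^2)^{\alpha-1}|\xi|^2$, the sequence $(v_k)$ is bounded in $E$. Along a subsequence, $v_k\wto v$ in $E$ and $\tau_k\to\tau\in[0,1]$.

Let $\varphi\in E$. As $\|T_{1/\tau_k}\varphi\|_\alpha\le\tau_k^{-N/2}\|\varphi\|_\alpha$, we have
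\begin{equation}\label{eq:approx}
\Big|Q_{\tau_k}(v_k,\varphi)-\int f(v_k)\varphi\rd x\Big|=\tau_k^N\big|I'(u_k)T_{1/\tau_k}\varphi\big|\le\|I'(u_k)\|_{E^*}\|\varphi\|_\alpha .
\end{equation}
By dominated convergence, $m(\tau_k\cdot)m^{-1/2}\wh\varphi\to m(\tau\cdot)m^{-1/2}\wh\varphi$ in $L^2$. Hence $Q_{\tau_k}(v_k,\varphi)$ and $Q_{\tau_k}(v,\varphi)$ both tend to $Q_\tau(v,\varphi)$, and \eqref{eq:approx} gives
\begin{equation}\label{eq:lim}
Q_\tau(v,\varphi)=\int f(v)\varphi\rd x\qquad\text{for all }\varphi\in E .
\end{equation}
Now expand the squares, and use \eqref{eq:approx} with $\varphi=v_k$ and \eqref{eq:lim} with $\varphi=v$:
\begin{align*}
\delta Q_{\tau_k}(v_k-v)&\le Q_{\tau_k}(v_k-v)-(1-\delta)\|v_k-v\|_{L^2}^2\\
&=\big(Q_{\tau_k}(v_k)-(1-\delta)\|v_k\|_{L^2}^2\big)-\big(Q_\tau(v)-(1-\delta)\|v\|_{L^2}^2\big)+o(1)\\
&=\int h_1(v_k)\rd x-\int h_1(v)\rd x+o(1).
\end{align*}
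By Lemma \ref{lem:usc}, $Q_{\tau_k}(v_k-v)\to0$. If $\tau>0$, this says that $v_k\to v$ in $E$. Then $u_k=T_{1/\tau_k}v_k\to T_{1/\tau}v$, as required.

Suppose that $\tau=0$. We still have $v_k\to v$ in $L^2$, so \eqref{eq:vk} and Fatou's lemma give $\|v\|_{L^2}=1$ and $v\in H^1(\RN)$. Since $Q_0$ is the $L^2$ product and $f(v)-v$ is radial, \eqref{eq:lim} means that $f(v)=v$ a.e. By \eqref{eq:delta}, the $H^1$ function $\min\{|v|,s_*\}$ then takes only the values $0$ and $s_*$, up to a null set. Its gradient vanishes a.e., so it is constant, and hence zero. This contradicts $\|v\|_{L^2}=1$.
\end{proof}

We shall use the standard quantitative deformation lemma in the following form \cite[Lemmas 2.3 and 3.1]{W}. Let $X$ be a Hilbert space with a linear isometric involution $\iota$. Let $\Phi\in C^1(X,\R)$ and $S\subset X$ be $\iota$-invariant, and let $c\in\R$, $\e>0$. Suppose that
\begin{equation}\label{eq:def}
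\|\Phi'(z)\|\ge8\e\qquad\text{whenever }|\Phi(z)-c|\le2\e\text{ and }\operatorname{dist}(z,S)\le2 .
\end{equation}
Then there is a continuous map $\eta:X\to X$ that commutes with $\iota$, fixes every $z$ with $|\Phi(z)-c|>2\e$, and sends $S\cap\{\Phi\le c+\e\}$ into $\{\Phi\le c-\e\}$.

\begin{proposition}\label{prop:crit}
For every $n\ge1$ there is $u_n\in E$ with $I(u_n)=c_n$, $I'(u_n)=0$ and $P(u_n)=0$.
\end{proposition}

\begin{proof}
As in \cite{J,HIT}, take $X:=\R\times E$ and $\Phi(\theta,w):=I(T_{e^\theta}w)$, which is $C^1$ by \eqref{eq:It}. Let $\iota(\theta,w):=(\theta,-w)$, $S:=\{0\}\times E$, $c:=c_n$ and $0<\e<c_n/2$. Assume \eqref{eq:def}. Choose $\gamma\in\Gamma_n$ with $\max I\circ\gamma\le c_n+\e$, and write $\eta(0,\gamma(\sigma))=(\theta(\sigma),w(\sigma))$. Then $\theta$ is even and $w$ is odd. The map $\sigma\mapsto T_{e^{\theta(\sigma)}}w(\sigma)$ is thus odd, and it equals $\gamma$ on $\partial D_n$. It belongs to $\Gamma_n$ and $I\le c_n-\e$ on its image, which is impossible.

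So \eqref{eq:def} fails for all small $\e$, and there are $(\theta_k,w_k)$ with $|\theta_k|\le2$, $\Phi(\theta_k,w_k)\to c_n$ and $\Phi'(\theta_k,w_k)\to0$. For $z_k:=T_{e^{\theta_k}}w_k$ we obtain, using \eqref{eq:Pt},
\[
I(z_k)\to c_n,\qquad P(z_k)=\partial_\theta\Phi(\theta_k,w_k)\to0,\qquad\|I'(z_k)\|_{E^*}\le C\|\partial_w\Phi(\theta_k,w_k)\|_{E^*}\to0 .
\]
By Proposition \ref{prop:cpt} a subsequence of $(z_k)$ converges, and we take its limit as $u_n$.
\end{proof}

Next we identify the lowest level.

\begin{proposition}\label{prop:level}
We have $\inf_\cP I=c_{\rm MP}=c_1=c_{\rm LES}$. If $u\in\cP$ changes sign, then $I(u)>c_1$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$, and let $t_0<1$ be its last zero. By Lemma \ref{lem:P}\,(i), $P(\gamma(t))>0$ for $t$ slightly larger than $t_0$, whereas $P(\gamma(1))\le NI(\gamma(1))<0$. So $\gamma$ meets $\cP$. Together with Lemma \ref{lem:cn} this gives $\inf_\cP I\le c_{\rm MP}\le c_1$. Proposition \ref{prop:crit} gives $\inf_\cP I\le c_{\rm LES}\le c_1$.

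Conversely, let $u\in\cP$, and let $u^*$ be the symmetric decreasing rearrangement of $|u|$. We have $T_tu^*=(T_tu)^*$, and rearrangement preserves $\int F(\cdot)\rd x$ because $F$ is even. By Lemmas \ref{lem:rearr} and \ref{lem:P}\,(ii),
\[
I(T_tu^*)\le I(T_tu)\le I(u)\qquad\text{for all }t>0,
\]
and the first inequality is strict if $u$ changes sign. Since $I(T_tu)\to-\infty$, the map $\sigma\mapsto(\operatorname{sgn}\sigma)T_{R|\sigma|}u^*$ lies in $\Gamma_1$ for large $R$. Hence $0<c_1\le I(T_tu^*)$ for some $t>0$. It follows that $c_1\le I(u)$, with strict inequality if $u$ changes sign.
\end{proof}

It remains to treat the Pohozaev identity.

\begin{proposition}\label{prop:poh}
Let $u$ be a solution of \eqref{eq:aut}.

\emph{(i)} If $\alpha\ge1/2$ or $f$ is locally Lipschitz, then $u\in H^1(\RN)$.

\emph{(ii)} If $u\in H^1(\RN)$, then $P(u)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg}, $u$ is bounded. Hence $|f(u)|\le C|u|$, and $m\wh u=\wh{f(u)}\in L^2$.

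(i) We have just seen that $u\in H^{2\alpha}(\RN)$, which settles the case $\alpha\ge1/2$. Suppose that $f$ has Lipschitz constant $\Lambda$ on the range of $u$. For $y\in\RN$, the difference $w:=u(\cdot+y)-u$ satisfies $\|m\wh w\|_{L^2}\le\Lambda\|w\|_{L^2}$ and $|\wh w(\xi)|\le|y||\xi||\wh u(\xi)|$. Choose $R$ with $m(\xi)^2\ge1+\Lambda^2$ for $|\xi|\ge R$. Then
\[
\|w\|_{L^2}^2\le\int(1+\Lambda^2-m^2)|\wh w|^2\rd\xi\le(1+\Lambda^2)\int_{|\xi|\le R}|\wh w|^2\rd\xi\le(1+\Lambda^2)R^2|y|^2\|u\|_{L^2}^2 .
\]
So the difference quotients of $u$ are bounded in $L^2$, and $u\in H^1(\RN)$.

(ii) By the chain rule, $F(u)\in W^{1,1}(\RN)$ and $\partial_jF(u)=f(u)\partial_ju$. Fix $j$. For $0<\e\le1$ put $\zeta:=\e\mathbf e_j$ and $W_\e(\xi):=\wh u(\zeta+\xi)\,\wh u(\zeta-\xi)$. Integrate by parts, and apply Plancherel's theorem to the $L^2$ functions $e^{-i\e x_j}f(u)$ and $e^{-i\e x_j}\partial_ju$:
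\[
2i\e\int e^{-2i\e x_j}F(u)\rd x=\int e^{-2i\e x_j}f(u)\,\partial_ju\rd x=i\int m(\xi+\zeta)(\e-\xi_j)W_\e(\xi)\rd\xi .
\]
Since $W_\e$ is even in $\xi$, we may replace $\xi_jm(\xi+\zeta)$ by its even part. After division by $i\e$,
\[
2\int e^{-2i\e x_j}F(u)\rd x=\int\Big[m(\xi+\zeta)-\xi_j\frac{m(\xi+\zeta)-m(\xi-\zeta)}{2\e}\Big]W_\e(\xi)\rd\xi .
\]
Let $\e\to0$. The bracket tends to $m-\xi_j\partial_jm$. Its modulus is at most $Cm(\xi)$, because $|\nabla m(\xi)|\le C(1+|\xi|)^{2\alpha-1}$. Also $mW_\e\to m|\wh u|^2$ in $L^1$, because $u$ is real and translations act continuously on $L^2(m\rd\xi)$. Therefore $2\int F(u)\rd x=\int(m-\xi_j\partial_jm)|\wh u|^2\rd\xi$, that is,
\[
I(u)=\alpha\int(1+|\xi|^2)^{\alpha-1}\xi_j^2|\wh u|^2\rd\xi .
\]
Summing over $j$ and comparing with \eqref{eq:IP}, we find $P(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (ii) is Proposition \ref{prop:poh}. The equalities in (iii) and their positivity come from Proposition \ref{prop:level} and Lemma \ref{lem:cn}. Let $v\in S_{\rm LES}$. By Proposition \ref{prop:level} it does not change sign. By Lemma \ref{lem:reg} it is bounded and continuous, and $v$ or $-v$ is positive everywhere. Dilations preserve the $L^\infty$ norm, so by Lemma \ref{lem:P}\,(ii) the path $\gamma_v(t):=T_{Rt}v$ has the required properties for large $R$. This proves (iii).

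The solutions of Proposition \ref{prop:crit} satisfy $P(u_n)=0$ and $I(u_n)=c_n\to\infty$, so infinitely many of them are distinct. Since $c_1=c_{\rm LES}$, we have $u_1\in S_{\rm LES}$. Replacing $u_1$ by $-u_1$ if necessary gives (i).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

We now assume (F1)--(F5). Then $V$ is bounded, and $\|u\|_V^2:=\|u\|_\alpha^2+\int Vu^2\rd x$ defines an equivalent norm on $\Ha$. By (F1) and (F4), $g$ is bounded on each set $\RN\times[-M,M]$. So for every $\e>0$,
\begin{equation}\label{eq:g}
|g(x,s)|\le\e(|s|+|s|^{p-1})+C_\e|s|^{q-1}.
\end{equation}
With $u_\pm:=\max\{\pm u,0\}$, the functional
\[
J(u):=\frac12\|u\|_V^2-\int G(x,u_+)\rd x
\]
is thus $C^1$ on $\Ha$, and $J(u)\ge\frac14\|u\|_V^2$ near $0$.

From (F5) we get $G_\infty(s)\ge(s/s_1)^\mu\inf_xG(x,s_1)$ for $s\ge s_1$, so $f_\infty$ satisfies (f1)--(f4). Denote by $I_\infty$, $c_\infty$ and $\omega>0$ the corresponding functional $I$, level $c_{\rm LES}$ and solution $u_1$ of Theorem \ref{thm:1}. By Theorem \ref{thm:1}\,(ii), every nonzero critical point of $I_\infty$ has energy at least $c_\infty$. By (F4), $J(u)\le I_\infty(u)$ for $u\ge0$.

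We also recall the fractional form of Lions' vanishing lemma \cite{FQT}: if $(u_k)$ is bounded in $\Ha$ and $\sup_y\int_{|x-y|<1}u_k^2\rd x\to0$, then $u_k\to0$ in $L^q$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textbf{Case 1:} $J(\omega)=I_\infty(\omega)$.
The nonnegative continuous function $F(x,\omega(x))-F_\infty(\omega(x))$ has integral zero, so it vanishes. Thus, for each $x$, the number $\omega(x)$ minimizes $s\mapsto F(x,s)-F_\infty(s)$. Hence $f(x,\omega)=f_\infty(\omega)$, and $\omega$ solves \eqref{eq:x}.

\smallskip\noindent
\textbf{Case 2:} $J(\omega)<I_\infty(\omega)$.
By Lemma \ref{lem:P}\,(ii), $J(T_t\omega)<c_\infty$ for all $t\ge0$, and $J(T_t\omega)\to-\infty$. The mountain pass theorem without the Palais--Smale condition \cite[Theorem 2.9]{W} provides $(u_k)$ with $J(u_k)\to d\in(0,c_\infty)$ and $J'(u_k)\to0$. By (F5), $\mu J(u_k)-J'(u_k)u_k\ge(\frac\mu2-1)\|u_k\|_V^2$, so $(u_k)$ is bounded. Therefore
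\begin{equation}\label{eq:d}
d=\lim_{k\to\infty}\int\Theta\big(x,(u_k)_+\big)\rd x,\qquad\text{where }\Theta(x,s):=\tfrac12sg(x,s)-G(x,s)\ge0 .
\end{equation}
By \eqref{eq:g} and $d>0$, $(u_k)$ does not tend to $0$ in $L^q$. The vanishing lemma gives a subsequence and points $y_k$ such that $u_k(\cdot+y_k)\to w\ne0$ weakly and a.e. We may assume that either $y_k\equiv0$ or $|y_k|\to\infty$. Passing to the limit in $J'(u_k)\varphi(\cdot-y_k)$ for $\varphi\in C_0^\infty(\RN)$, we obtain, respectively,
\[
(1-\Delta)^\alpha w+Vw=g(x,w_+)\qquad\text{or}\qquad(1-\Delta)^\alpha w+V_\infty w=g_\infty(w_+).
\]
By Lemma \ref{lem:rearr}, $4\la w_+,w_-\ra_\alpha=\||w|\|_\alpha^2-\|w\|_\alpha^2\le0$. Testing either equation with $w_-$ therefore gives $w_-=0$.

If $|y_k|\to\infty$, then $w$ is a nonzero critical point of $I_\infty$, and Fatou's lemma in \eqref{eq:d} leads to
\[
c_\infty\le I_\infty(w)=\int\Big(\frac12wg_\infty(w)-G_\infty(w)\Big)\rd x\le d<c_\infty ,
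\]
which is absurd. So $w$ solves \eqref{eq:x}, and it is positive by Lemma \ref{lem:reg}.
\end{proof}

\appendix

\section{Two technical lemmas}

Both lemmas rest on the positive, radially decreasing kernel
\[
Z_r(x):=(4\pi r)^{-N/2}e^{-r-|x|^2/(4r)},\qquad r>0 .
\]
Convolution with $Z_r$ has the symbol $e^{-r(1+|\xi|^2)}$. The first lemma is well known, and its proof is Lieb's heat kernel argument; compare \cite[Section 7.17]{LL}.

\begin{lemma}\label{lem:rearr}
For $u\in\Ha$ we have $\|u^*\|_\alpha\le\||u|\|_\alpha\le\|u\|_\alpha$. The second inequality is strict if $u$ changes sign.
\end{lemma}

\begin{proof}
There is $C_\alpha>0$ with $z^\alpha=C_\alpha\int_0^\infty(1-e^{-rz})r^{-1-\alpha}\rd r$ for $z>0$. By the theorems of Tonelli and Plancherel, every real $u\in L^2$ satisfies
\[
\|u\|_\alpha^2=C_\alpha\int_0^\infty\Big(\|u\|_{L^2}^2-\iint Z_r(x-y)u(x)u(y)\rd x\rd y\Big)\frac{\mathrm dr}{r^{1+\alpha}}\in[0,\infty].
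\]
The functions $u$, $|u|$ and $u^*$ have the same $L^2$ norm. The double integral does not decrease when $u$ is replaced by $|u|$, and it increases strictly if $u$ changes sign. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, it does not decrease when $|u|$ is replaced by $u^*$.
\end{proof}

The second lemma combines a result of Br\'ezis--Kato type \cite{BK}, proved by the method of \cite{CL}, with a strong maximum principle.

\begin{lemma}\label{lem:reg}
Let $u\in\Ha$ solve $(1-\Delta)^\alpha u=\psi$ weakly, where $|\psi|\le C(|u|+|u|^{p-1})$. Then $u$ is bounded and continuous. If $u\ge0$ and $u\not\equiv0$, then $u>0$ everywhere.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$. The function $(z^\alpha+\lambda)^{-1}$ is completely monotone on $(0,\infty)$, being the composition of $(\,\cdot+\lambda)^{-1}$ with the Bernstein function $z^\alpha$, and it vanishes at infinity. By Bernstein's theorem it is the Laplace transform of a positive measure $\nu_\lambda$ on $(0,\infty)$; see \cite[Chapters 1 and 3]{SSV}. Hence $((1-\Delta)^\alpha+\lambda)^{-1}$ is the convolution with
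\[
K_\lambda:=\int_0^\infty Z_r\rd\nu_\lambda(r)>0,\qquad\|K_\lambda\|_{L^1}=(1+\lambda)^{-1}.
\]
Since $\nu_0$ is a multiple of $r^{\alpha-1}\mathrm dr$, we also have $K_0(x)\le C|x|^{2\alpha-N}$.

Fix $\rho\in[p,\infty)$. For $M\ge1$ write $\psi=au+\psi_0$, where $\psi_0:=\psi\mathbf 1_{\{|u|\le M\}}\in L^2\cap L^\infty$ and $|a|\le C|u|^{p-2}\mathbf 1_{\{|u|>M\}}$. Then
\[
u=Au+K_0*\psi_0,\qquad Aw:=K_0*(aw).
\]
The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that convolution with $|x|^{2\alpha-N}$ maps $L^\ell$ boundedly to $L^r$ if $1<\ell<r<\infty$ and $1/\ell=1/r+2\alpha/N$. With H\"older's inequality it gives
\[
\|Aw\|_{L^r}\le C_r\|a\|_{L^{N/(2\alpha)}}\|w\|_{L^r}\qquad\text{for }p\le r<\infty .
\]
As $(p-2)N/(2\alpha)=p$, we have $\|a\|_{L^{N/(2\alpha)}}\to0$ as $M\to\infty$. Take $M$ so large that $A$ has norm at most $1/2$ on both $L^p$ and $L^\rho$. Then $u=\sum_{j\ge0}A^j(K_0*\psi_0)$ in $L^p$, and the series also converges in $L^\rho$.

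Thus $u$, and hence $\psi$, lies in $L^\rho$ for every $\rho\in[p,\infty)$. For $\rho>N/(2\alpha)$, the kernel $K_0$ lies in the dual space $L^{\rho'}$. So $u=K_0*\psi$ is bounded and continuous.

In particular $|\psi|\le\Lambda|u|$ for some $\Lambda$. If $u\ge0$ and $u\not\equiv0$, take $\lambda:=\Lambda+1$. Then $u=K_\lambda*(\psi+\lambda u)\ge K_\lambda*u>0$. This holds at every point, since all three functions are continuous.
\end{proof}

\end{document}
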